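\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Sph}{\mathbb{S}^{2}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mA}{\mathrm{A}}
\newcommand{\mB}{\mathrm{B}}
\newcommand{\mG}{\mathrm{G}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sess}{\mathfrak{S}_{\mathrm{ess}}}
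\newcommand{\eps}{\varepsilon}

\title{\textbf{Essential spectrum of local multi-trace operators\\ in the presence of junctions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the essential spectrum of the local multi-trace operator for Helmholtz transmission
problems on partitions with junctions, for arbitrary wave numbers and relaxation parameter. For every
Lipschitz partition of the plane, and for partitions of space with $C^{1}$ junction lines, it is an explicit
union of curves that depends only on how many sub-domains meet at the junctions. For polyhedral
partitions we characterize the additional contribution of the vertices, and prove that it can depend on the
shape of the sub-domains. In all these cases the formulation is well posed for every non-zero
relaxation parameter.
\end{abstract}

\section*{Introduction}

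A boundary integral method for scattering by a composite object has to couple the Calder\'on identities
of several homogeneous sub-domains. The local multi-trace formulation of Hiptmair and Jerez-Hanckes
\cite{HJ} does so by exchanging traces across interfaces. Its relaxed version \cite{HJLP} involves the
operator $\mL_{\alpha}=\mA-\alpha\Pi-(1-\alpha)\Id$, where $\mA$ gathers the Calder\'on operators, $\Pi$
is the exchange operator and $\alpha\neq0$. The spectrum of this operator is a basic piece of
information for the design of iterative solvers.

Claeys \cite[Thm.~6.1]{C} proved that the spectrum of $\mA-\alpha\Pi$ is $\{\pm\sqrt{1+\alpha^{2}}\}$ if
the wave numbers coincide and there is no junction, that is, no point shared by three sub-domains. For the
same geometries he deduced the essential spectrum and the invertibility of $\mL_{\alpha}$ with arbitrary
wave numbers. This analysis was later extended to block Jacobi iterations \cite{CDG}, to closed form
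inverses \cite{ACDG} and to Maxwell's equations for a sphere \cite{ACEJ}. Much less is known when junctions
are present, as they are in most composite objects. Solvability for $\alpha=1$ is treated in \cite{HJ}, and
the works \cite{Cq,Cn} handle junctions by modifying the coupling. Numerical experiments can be found in
\cite{JPT} and \cite[\S7]{C}; the latter suggest that $\pm\sqrt{1+\alpha^{2}}$ remain accumulation points.
We know of no theorem that describes the spectrum for any geometry with a junction.

Here we remove the assumption that there is no junction. For \emph{every} Lipschitz partition of the plane
and all positive wave numbers, we prove that the essential spectrum of $\mA-\alpha\Pi$ is the closure of
the set formed by $\pm\sqrt{1+\alpha^{2}}$ and the numbers
\begin{equation}\label{intro}
\pm\sqrt{1+\alpha^{2}-2\alpha\,\frac{z-z^{m-1}}{1-z^{m}}}\,,\qquad z\in\C,\quad 0<z^{m}<1,
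\end{equation}
where $m$ runs through the numbers of sub-domains meeting at the junctions. The angles play no role, in
contrast with the case of the Neumann--Poincar\'e operator \cite{PP}. The same formula holds in space along
$C^{1}$ junction lines. It is natural to ask whether it holds for all polyhedral partitions, and the answer
is no. We characterize what the vertices add, and exhibit affinely equivalent partitions with different
essential spectra. We also prove that $\mL_{\alpha}$ is invertible for all $\alpha\neq0$ on all these
partitions. This question was raised in \cite[Rem.~2]{HJLP} and answered in \cite{C} without junctions.

The main idea is to turn the spectral problem into a vector valued partial differential equation whose
unknown is multiplied by a constant complex rotation across each interface. The rotations can be undone
locally, and only their product around each junction remains, as for Aharonov--Bohm operators \cite{BHH}.
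We then use established tools: T-coercivity \cite{BCC}, Kondrat'ev's Mellin analysis \cite{K}, and singular
sequences built from oscillating corner singularities as in \cite{BZ}. The splitting into edge and vertex
contributions has a counterpart for the Neumann--Poincar\'e operator in \cite{LP}.

Section \ref{Setting} describes the geometry. Sections \ref{Traces} and \ref{Potential} introduce $\Pi$ and
$\mA$. Section \ref{MTF} contains the reformulation and the well-posedness result. In Section
\ref{Examples} we compute the product of rotations around a junction. The main theorem is proved in Section
\ref{General}, and Section \ref{Vertices} shows that its vertex term cannot be dropped.

\section{Setting of the problem}\label{Setting}

Let $d\in\{2,3\}$, $n\geq1$ and $\R^{d}=\cup_{j=0}^{n}\overline{\Omega}_{j}$. The $\Omega_{j}$ are disjoint
connected Lipschitz open sets (locally epigraphs), all bounded except $\Omega_{0}$. Put
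$\Gamma_{j}:=\partial\Omega_{j}$ and $\Sigma:=\cup_{j}\Gamma_{j}$. The \emph{valence} of a point is the
number of sets $\overline{\Omega}_{j}$ containing it. The points of valence at least $3$ are the
\emph{junction points}. They form a compact set $\cJ$. For $j\neq k$ we put
$\Gamma_{j,k}:=(\Gamma_{j}\cap\Gamma_{k})\setminus\cJ$, a relatively open subset of both boundaries.

\paragraph{Edges and vertices}
A \emph{chart} at $x_{0}$ is a $C^{1}$ diffeomorphism, defined near $x_{0}$, that sends $x_{0}$ to $0$ and
whose differential at $x_{0}$ is an isometry. A junction point $x_{0}$ is an \emph{edge point} if all the
boundaries through $x_{0}$ contain a common $C^{1}$ submanifold of dimension $d-2$, without boundary,
passing through $x_{0}$. Any other junction point is called a \emph{vertex} if, in some chart, the
partition coincides near $0$ with the cones over a Lipschitz partition $(\omega_{j})_{j=0}^{n}$ of the unit
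sphere $\Sph$. This partition, in which some $\omega_{j}$ may be empty, is the \emph{link} of the vertex.
Throughout the article we assume that
\begin{equation}\label{H}
\text{each junction point is an edge point or a vertex.}
\end{equation}
For $d=2$ this is no restriction, since every junction point is an edge point. For $d=3$ it holds in
particular for all partitions into Lipschitz polyhedra. The next lemma also applies to Lipschitz
partitions of $\Sph$.

\begin{lemma}\label{Wedges}
Let $x_{0}$ be an edge point of valence $m$. There are a chart with cylindrical coordinates $(r,\theta,y)$,
$y\in\R^{d-2}$, angles $0=\theta_{0}<\dots<\theta_{m}=2\pi$, and an enumeration
$j_{0},\dots,j_{m-1},j_{m}=j_{0}$ of the sub-domains meeting at $x_{0}$, such that near $x_{0}$:
\begin{itemize}
\item[i)] $\cJ=\{r=0\}$ and $\{r>0,\ \theta=\theta_{p}\}\subset\Omega_{j_{p}}$;
\item[ii)] the wedge $\{r>0,\ \theta_{p}\leq\theta\leq\theta_{p+1}\}$ meets $\overline{\Omega}_{j}$ only
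for $j\in\{j_{p},j_{p+1}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a chart in which the common submanifold is the axis $\{r=0\}$. For each of the $m$ sub-domains
there is an open set of vectors $v$ such that $x+tv\in\Omega_{j}$ for all $x\in\overline{\Omega}_{j}$ near
$0$ and all small $t>0$. This cone property of Lipschitz epigraphs is preserved by $C^{1}$ charts. Pick
such a vector $v_{j}$ outside the axis. Near $0$, the half-plane (half-line if $d=2$) issuing from the axis
in the direction $v_{j}$ lies in $\Omega_{j}$. Number these half-planes by increasing angle, and rotate the
chart so that $\theta_{0}=0$.

Fix a small $t_{0}>0$. Suppose that $x\in\overline{\Omega}_{j}$ lies in the $p$-th wedge, with
$j\neq j_{p},j_{p+1}$. The segment $x+(0,t_{0}]v_{j}$ lies in $\Omega_{j}$, so it avoids the axis and the
two half-planes that bound the wedge. If $x$ is close enough to $0$, its end point is outside the wedge,
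which is a contradiction. This proves ii), and hence $\cJ=\{r=0\}$.
\end{proof}

It follows that $\cJ$ is finite if $d=2$. If $d=3$, it is a finite union of $C^{1}$ arcs with finitely many
vertices. Thus $\cJ$ has zero surface measure, $\R^{d}\setminus\cJ$ is connected, and the
$\rho$-neighborhood of $\cJ$ has volume $O(\rho^{2})$. Consequently the functions
\begin{equation}\label{cutoff}
\chi_{\nu}(x):=\min\big(1,\max(0,\,2+\nu^{-1}\log\dist(x,\cJ))\big)
\end{equation}
vanish near $\cJ$, tend to $1$ off $\cJ$, and satisfy $\|\nabla\chi_{\nu}\|_{\mL^{2}}\to0$ as $\nu\to\infty$.

\paragraph{Transmission problem and trace operators}
Given wave numbers $\kappa_{j}>0$ and an incident field $u_{\mathrm{inc}}$, one seeks
$u\in\mH^{1}_{\mathrm{loc}}(\R^{d})$ solving $\Delta u+\kappa_{j}^{2}u=0$ in each $\Omega_{j}$, with
continuous normal derivative across interfaces and $u-u_{\mathrm{inc}}$ outgoing. We write $\gamma^{j}u$
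and $\gamma^{j}_{c}u$ for the pairs of Dirichlet and Neumann traces on $\Gamma_{j}$, taken from inside and
from outside $\Omega_{j}$. Both use the normal $\mathbf{n}_{j}$ pointing out of $\Omega_{j}$.

\section{Trace spaces}\label{Traces}

Let $\HH^{\pm}:=\prod_{j}\mH^{\pm1/2}(\Gamma_{j})$, with bilinear duality $\langle\cdot,\cdot\rangle$. The
multi-trace space is $\HH:=\HH^{+}\times\HH^{-}$. As in \cite{HJ,C}, for $(u,p),(v,q)\in\HH$ we set
\begin{equation}\label{Pi}
(v,q)=\Pi(u,p)\quad\iff\quad v_{j}=u_{k}\ \text{ and }\ q_{j}=-p_{k}\ \text{ on }\Gamma_{j,k}
\quad\forall j\neq k.
\end{equation}
With junctions, such a pair $(v,q)$ need not exist. We let $\dom\Pi$ be the set of all $(u,p)$ for which it
does, with the graph norm. For $w\in\prod_{j}\mL^{2}(\Gamma_{j})$ define $Pw$ by $(Pw)_{j}=w_{k}$ on
$\Gamma_{j,k}$, and put $\cD:=\{w\in\HH^{+}:Pw\in\HH^{+}\}$. The last assertion below shows that the
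smallest and the largest natural realizations of \eqref{Pi} in $\HH$ coincide.

\begin{lemma}\label{Closed}
The operator $\Pi$ is closed and densely defined, and $\Pi^{2}=\Id$ on $\dom\Pi$. We have $(v,q)=\Pi(u,p)$
if and only if
\begin{equation}\label{PiDual}
v=Pu\qquad\text{and}\qquad\langle q,w\rangle=-\langle p,Pw\rangle\quad\forall w\in\cD.
\end{equation}
Moreover $\Pi$ is the closure of its restriction to traces that vanish near $\cJ$.
\end{lemma}

\begin{proof}
Let $\cD_{0}\subset\cD$ consist of the elements of $\HH^{+}$ that vanish near $\cJ$. Definition \eqref{Pi}
means \eqref{PiDual} with $\cD_{0}$ in place of $\cD$. Let $T_{K}$ truncate real and imaginary parts at the
levels $\pm K$. For $U\in\mH^{1}(\Omega_{j})$ we have $\lim_{K}\lim_{\nu}\chi_{\nu}T_{K}U=U$ in
$\mH^{1}(\Omega_{j})$. Hence $\lim_{K}\lim_{\nu}\chi_{\nu}T_{K}w=w$ in $\HH^{+}$ for every $w\in\HH^{+}$.
Since $\chi_{\nu}T_{K}$ commutes with $P$, the space $\cD_{0}$ is dense in $\HH^{+}$, and also in $\cD$ for
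the norm $\|w\|+\|Pw\|$. So $\Pi$ is single valued and \eqref{PiDual} holds. Relation \eqref{Pi} is closed
and symmetric in the two pairs, and $\dom\Pi$ contains $\cD_{0}\times\prod_{j}\mL^{2}(\Gamma_{j})$.

The last assertion has just been proved for Dirichlet traces. Suppose that $(w,w')\in\HH^{+}\times\HH^{+}$
annihilates $(p,-Pp)$ for all square integrable $p$ vanishing near $\cJ$. Then $w=Pw'$, so it annihilates
all pairs $(p,q)$ satisfying \eqref{PiDual}. The Hahn--Banach theorem gives the assertion for Neumann
traces.
\end{proof}

\section{Summary of potential theory}\label{Potential}

We use the following classical facts, see \cite[Chap.~3]{SS} and \cite{McL}. Let $\kappa>0$, or
$\kappa=\imath s$ with $s>0$. For $\fu_{j}\in\mH^{1/2}(\Gamma_{j})\times\mH^{-1/2}(\Gamma_{j})$ there is a
unique solution $\psi=\mG^{j}_{\kappa}\fu_{j}$ of $\Delta\psi+\kappa^{2}\psi=0$ in
$\R^{d}\setminus\Gamma_{j}$ that is locally $\mH^{1}$ up to both sides of $\Gamma_{j}$, is outgoing
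(belongs to $\mH^{1}$ if $\kappa=\imath s$), and satisfies $(\gamma^{j}-\gamma^{j}_{c})\psi=\fu_{j}$. It is
given by layer potentials. For $\fu\in\HH$ set
$$
\mG\fu:=(\mG^{j}_{\kappa_{j}}\fu_{j})_{j=0}^{n},\qquad
\mA\fu:=\big((\gamma^{j}+\gamma^{j}_{c})\mG^{j}_{\kappa_{j}}\fu_{j}\big)_{j=0}^{n}.
$$
The operator $\mA$ is bounded on $\HH$ and $\mA^{2}=\Id$. It depends holomorphically on the wave numbers
$\kappa_{j}\in\C\setminus(-\infty,0]$, and changing them modifies it by a compact operator. We write
$\mA_{s}$ for the operator obtained with $\kappa_{j}=\imath s$ for all $j$.

We also need Rellich's lemma: a solution $\psi$ that is outgoing outside a smaller ball satisfies
$\operatorname{Im}\int_{|x|=R}\overline{\psi}\,\partial_{r}\psi\geq0$, with equality only if $\psi=0$ for
$|x|>R$. Finally, we use the analytic Fredholm theorem: a holomorphic family of Fredholm operators on a
connected open subset of $\C^{p}$ that is invertible at one point is invertible outside a proper analytic
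subset, which is discrete if $p=1$.

\section{Local multi-trace formulation}\label{MTF}

The formulation of \cite{HJLP} reads $\mL_{\alpha}\fu=\mathfrak{f}$, where $\mathfrak{f}\in\HH$ is
determined by $u_{\mathrm{inc}}$ and
$$
\mL_{\alpha}:=\mA-\alpha\Pi-(1-\alpha)\Id:\ \dom\Pi\to\HH,\qquad\alpha\in\C\setminus\{0\}.
$$
The essential spectrum $\Sess(\mA-\alpha\Pi)$ is the set of $\lambda$ for which
$\mA-\alpha\Pi-\lambda\Id:\dom\Pi\to\HH$ is not Fredholm. We call two bounded operators \emph{equivalent}
if their kernels are isomorphic vector spaces, and so are their algebraic cokernels. Equivalent operators
are simultaneously invertible, and simultaneously Fredholm with the same index. From now on
$\mu\in\C\setminus\{0\}$ and $\tau\in\C$ are always related by
$$
2\tau=\mu+1/\mu .
$$

\subsection{A volume problem}

For $\Psi=(\psi_{j})\in\VV:=\prod_{j}\mH^{1}(\R^{d}\setminus\Gamma_{j})$, let $[\Psi],\{\Psi\}\in\HH^{+}$
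collect the jumps (interior minus exterior) and the mean values of the Dirichlet traces of $\psi_{j}$ on
$\Gamma_{j}$. Put
$$
\VV_{\mu}:=\big\{\Psi\in\VV:\ 2\{\Psi\}=\mu P[\Psi]\big\},\qquad
a_{s}(\Psi,\Phi):=\int_{\R^{d}\setminus\Sigma}\nabla\Psi\cdot\nabla\Phi+s^{2}\,\Psi\cdot\Phi .
$$
The dot is always bilinear. We write $\|\Psi\|_{s}^{2}:=a_{s}(\Psi,\overline{\Psi})$, and denote by
$\mB_{\mu,s}:\VV_{\mu}\to\VV_{\mu}'$ the operator of the form $a_{s}$. Let $\Psi^{j}=(\psi^{j}_{l})_{l}$ be
the trace of $\Psi$ from $\Omega_{j}$. Then $\VV_{\mu}$ consists of the piecewise $\mH^{1}$ functions with
values in $\C^{n+1}$ that satisfy, on each $\Gamma_{j,k}$,
\begin{equation}\label{local}
\psi_{j}^{j}+\psi_{j}^{k}=\mu(\psi_{k}^{k}-\psi_{k}^{j}),\qquad
\psi_{k}^{k}+\psi_{k}^{j}=\mu(\psi_{j}^{j}-\psi_{j}^{k}),\qquad
\psi_{l}^{k}=\psi_{l}^{j}\quad(l\neq j,k).
\end{equation}
If $\tau\neq0$, this reads $\Psi^{k}=R_{j,k}\Psi^{j}$, where $R_{j,k}$ fixes the coordinates $l\neq j,k$ and
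acts on the coordinates $(j,k)$ by
\begin{equation}\label{rotation}
\begin{bmatrix}c_{\mu}&-1/\tau\\ 1/\tau&c_{\mu}\end{bmatrix},\qquad
c_{\mu}:=\frac{\mu^{2}-1}{\mu^{2}+1},\qquad c_{\mu}^{2}+\tau^{-2}=1 .
\end{equation}
In particular $R_{j,k}$ preserves the dot product. The same definitions give a space $\VV_{\mu}(\Sph)$ and a
form $a_{s}$ for any Lipschitz partition of the sphere.

\begin{proposition}\label{Volume}
For $\mu\neq0$ and $s>0$, the operators $\mA_{s}-\mu\Pi$ and $\mB_{\mu,s}$ are equivalent.
\end{proposition}

\begin{proof}
Fix a bounded lifting $E:\HH^{+}\to\VV$ with $[Ef]=0$ and $2\{Ef\}=f$. Let $\fu=(u,p)\in\HH$ and
$\Psi=\mG\fu$. Then $[\Psi]=u$ and $\mA_{s}\fu=(2\{\Psi\},p')$ for some $p'\in\HH^{-}$. Green's formula gives
\begin{equation}\label{Green}
2a_{s}(\Psi,\Phi)=\langle p',[\Phi]\rangle+\langle p,2\{\Phi\}\rangle\qquad\forall\Phi\in\VV .
\end{equation}
Jumps and mean values can be prescribed independently, so $\Phi\mapsto[\Phi]$ maps $\VV_{\mu}$ onto $\cD$.
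By \eqref{PiDual} and \eqref{Green}, we have $\fu\in\dom\Pi$ and $(\mA_{s}-\mu\Pi)\fu=(f,g)$ if and only if
\begin{equation}\label{weak}
\Psi-Ef\in\VV_{\mu}\qquad\text{and}\qquad
2a_{s}(\Psi,\Phi)=\langle g,[\Phi]\rangle\quad\forall\Phi\in\VV_{\mu}.
\end{equation}
Any $\Psi\in\VV$ satisfying \eqref{weak} solves $\Delta\psi_{j}=s^{2}\psi_{j}$ off $\Gamma_{j}$, hence equals
$\mG\fu$ for a unique $\fu$. So $\mG$ identifies the two kernels. Moreover $(f,g)$ is in the range of
$\mA_{s}-\mu\Pi$ if and only if the functional
$\Lambda(f,g):=\frac12\langle g,[\,\cdot\,]\rangle-a_{s}(Ef,\cdot)$ is in the range of $\mB_{\mu,s}$. Thus
$\Lambda$ induces an injection between the cokernels.

To see that it is onto, extend a given $\ell\in\VV_{\mu}'$ to $\VV$. By the Lax--Milgram lemma there is
$F\in\mH^{1}(\R^{d})^{n+1}$ such that $\ell-a_{s}(F,\cdot)$ vanishes on $\mH^{1}(\R^{d})^{n+1}$, the kernel
of the jump. Hence $\ell-a_{s}(F,\cdot)=\frac12\langle g,[\,\cdot\,]\rangle$ for some $g\in\HH^{-}$. With
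$f:=-2\{F\}$ we have $F+Ef\in\VV_{\mu}$ and $\ell=\Lambda(f,g)+\mB_{\mu,s}(F+Ef)$.
\end{proof}

\subsection{Well-posedness}

The uniqueness argument below is adapted from \cite[Prop.~4.1]{C}.

\begin{proposition}\label{RealMu}
For $\mu\in\R\setminus\{0\}$, the operator $\mA-\mu\Pi$ is invertible.
\end{proposition}

\begin{proof}
The space $\VV_{\mu}$ is stable under conjugation, so $\mB_{\mu,1}$ is invertible. By Proposition
\ref{Volume} and compactness of $\mA-\mA_{1}$, the operator $\mA-\mu\Pi$ is Fredholm of index $0$. Let
$\fu=(u,p)$ be in its kernel, and write $\Psi=\mG\fu$ and $\mA\fu=(2\{\Psi\},p')$. For large $R$, Green's
formula and \eqref{PiDual} give
$$
\sum_{j}\Big(\int_{\{|x|<R\}\setminus\Gamma_{j}}\big(|\nabla\psi_{j}|^{2}-\kappa_{j}^{2}|\psi_{j}|^{2}\big)
-\int_{|x|=R}\overline{\psi}_{j}\partial_{r}\psi_{j}\Big)
=\tfrac12\langle p',\overline{u}\rangle+\tfrac{\mu}{2}\langle p,P\overline{u}\rangle=0 .
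$$
Take imaginary parts. Rellich's lemma and analyticity yield $\Psi=0$ in $\Omega_{0}$. The equation
$\mA\fu=\mu\Pi\fu$ says that both $\Psi$ and $\mathbf{n}_{j}\cdot\nabla\Psi$ satisfy \eqref{local} on
$\Gamma_{j,k}$. Here $\tau\neq0$. So if $\Psi=0$ in $\Omega_{j}$ and $\Gamma_{j,k}\neq\emptyset$, the Cauchy
data of $\Psi|_{\Omega_{k}}$ vanish on $\Gamma_{j,k}$, and $\Psi=0$ in $\Omega_{k}$ by unique continuation.
Since $\R^{d}\setminus\cJ$ is connected, $\Psi=0$ and $\fu=0$.
\end{proof}

The operator $\mA-\alpha\Pi$ cannot be squared as in \cite{C}, because $\mA$ need not preserve $\dom\Pi$.
We use the following substitute.

\begin{lemma}\label{Reduction}
There is a bounded operator $Z$ with the following property. If $\alpha\neq0$ and
$\lambda^{2}=1+\alpha^{2}-2\alpha\tau$, then $\mA-\alpha\Pi-\lambda\Id$ is equivalent to
$(1-\tau)Z+(1+\tau)\Id$, and hence to $\mA-\mu\Pi$.
\end{lemma}

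\begin{proof}
We have $\dom\Pi=\XX_{+}\oplus\XX_{-}$ and $\HH=\mathcal{C}_{+}\oplus\mathcal{C}_{-}$, where
$\XX_{\pm}:=\ker(\Pi\mp\Id)$ and $\mathcal{C}_{\pm}:=\ker(\mA\mp\Id)$ are closed. For signs $\epsilon,\delta$
let $Q_{\epsilon\delta}:\XX_{\delta}\to\mathcal{C}_{\epsilon}$ be the restriction of $(\Id+\epsilon\mA)/2$.
The blocks of $\mA-\alpha\Pi-\lambda\Id$ are $c_{\epsilon\delta}Q_{\epsilon\delta}$ with
$c_{\epsilon\delta}:=\epsilon-\alpha\delta-\lambda$. For $\lambda=0$ and $\alpha=\pm1$ this block matrix is
anti-diagonal or diagonal. By Proposition \ref{RealMu}, all four $Q_{\epsilon\delta}$ are therefore
isomorphisms.

Use $Q_{++},Q_{-+},Q_{+-}$ to identify the four spaces with $\XX_{+}$. Then $Q_{--}$ becomes an operator $Z$
on $\XX_{+}$, independent of $\alpha$ and $\lambda$, and
$$
\begin{bmatrix}1/2&-1/2\\-c_{-+}&c_{++}\end{bmatrix}
\begin{bmatrix}c_{++}&c_{+-}\\c_{-+}&c_{--}Z\end{bmatrix}
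=\begin{bmatrix}1&*\\0&c_{++}c_{--}Z-c_{-+}c_{+-}\end{bmatrix}.
$$
The first matrix has determinant $1$. Moreover $c_{++}c_{--}=\lambda^{2}-(1-\alpha)^{2}=2\alpha(1-\tau)$ and
$c_{-+}c_{+-}=\lambda^{2}-(1+\alpha)^{2}=-2\alpha(1+\tau)$. Finally, the pair $(\alpha,\lambda)=(\mu,0)$
gives the same value of $\tau$.
\end{proof}

The value $\lambda=1-\alpha$ corresponds to $\tau=\mu=1$, so Proposition \ref{RealMu} gives the following.

\begin{corollary}\label{WellPosed}
For every $\alpha\in\C\setminus\{0\}$, the operator $\mL_{\alpha}:\dom\Pi\to\HH$ is an isomorphism.
\end{corollary}

\section{Calculations at a single junction}\label{Examples}

Let $\tau\neq0$. At an edge point of valence $m$, with the notation of Lemma \ref{Wedges}, put
$$
g_{0}:=\Id,\qquad g_{p+1}:=R_{j_{p},j_{p+1}}\,g_{p},\qquad M:=g_{m}.
$$
The matrix $M$ is the monodromy around the junction, and $M^{T}=M^{-1}$. We also define
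\begin{equation}\label{Tm}
f_{m}(z):=\frac{z-z^{m-1}}{1-z^{m}},\qquad
\cT_{m}:=\text{closure in $\C$ of }\{f_{m}(z):\ z\in\C,\ 0<z^{m}<1\}.
\end{equation}
The set $\cT_{m}$ is a union of $m$ arcs issuing from $0$. It is unbounded, since $e^{2\imath\pi/m}$ is a
pole of $f_{m}$ for $m\geq3$.

\begin{lemma}\label{Monodromy}
If $\tau=f_{m}(z)$ with $0<z^{m}<1$, then $\tau\neq0$ and $z^{m}$ is an eigenvalue of $M$. If
$\tau\notin\cT_{m}$, then $1$ is the only eigenvalue of $M$ in $[0,\infty)$, and it is semi-simple.
\end{lemma}

\begin{proof}
Relabel so that $j_{p}=p$ for $p<m$. The matrix $M$ fixes the other coordinates, so we work in $\C^{m}$. Let
$\sigma$ be the cyclic shift $(\sigma v)_{p}=v_{p-1}$. Then $R_{p,p+1}=\sigma^{p}R_{0,1}\sigma^{-p}$, with
indices modulo $m$. Hence $M=Y^{m}$, where $Y:=\sigma^{-1}R_{0,1}$ is given by
$$
Yv=(v_{0}/\tau+c_{\mu}v_{1},\ v_{2},\dots,v_{m-1},\ c_{\mu}v_{0}-v_{1}/\tau).
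$$
Expanding the determinant, we find
$$
\det(z-Y)=(z-1/\tau)(z^{m-1}+1/\tau)-c_{\mu}^{2}=z^{m}-1-(z^{m-1}-z)/\tau .
$$
A number $z$ with $z^{m}\neq1$ is a root exactly when $\tau=f_{m}(z)$. Since $f_{m}$ does not vanish for
$0<|z|<1$, and $f_{m}(1/z)=f_{m}(z)$, this proves everything except semi-simplicity. If a root $z$ with
$z^{m}=1$ is multiple, l'H\^opital's rule gives $\tau=\lim_{\rho\uparrow1}f_{m}(\rho z)\in\cT_{m}$. So for
$\tau\notin\cT_{m}$ all such roots are simple, and $M$ is the identity on its generalized eigenspace for
the eigenvalue $1$.
\end{proof}

\paragraph{Triple junctions}
For $m=3$ we have $1/f_{3}(z)=1+z+1/z$, and therefore
$$
\cT_{3}=[0,\tfrac13]\ \cup\ \big\{(1-\cosh t+\imath\sqrt3\sinh t)^{-1}:\ t\in\R\setminus\{0\}\big\}.
$$
In the variable $1/\tau$ this is a half-line together with a branch of a hyperbola.

\paragraph{Quadruple junctions}
For $m=4$ we have $1/f_{4}(z)=z+1/z$, and $\cT_{4}=[-\frac12,\frac12]\cup\imath\R$. For both $m=3$ and $m=4$,
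the set $\C\setminus\cT_{m}$ has two connected components, one containing $1$ and the other $-1$.

\section{Spectrum of the operator in a general configuration}\label{General}

For a vertex $x_{0}$, let $\cV(x_{0})$ be the set of numbers $\tau=(\mu+1/\mu)/2\neq0$ for which the
following problem on its link has a solution:
\begin{equation}\label{link}
s\geq\tfrac12,\qquad W\in\VV_{\mu}(\Sph)\setminus\{0\},\qquad
a_{s}(W,W')=0\quad\forall W'\in\VV_{\mu}(\Sph).
\end{equation}
Let $\mathcal{M}$ be the set of valences of the edge points, and put
\begin{equation}\label{T}
\cT:=\{0\}\ \cup\bigcup_{m\in\mathcal{M}}\cT_{m}\ \cup\bigcup_{x_{0}\text{ vertex}}\cV(x_{0}).
\end{equation}
We shall prove that $\mB_{\mu,1}$ is Fredholm exactly when $\tau\notin\cT$.

The next two lemmas hold both on $\R^{d}$ and on $\Sph$. We call a point \emph{regular} if there is $c>0$
such that, for $s=1$,
\begin{equation}\label{infsup}
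\sup_{\Phi\in\VV_{\mu}\setminus\{0\}}\frac{|a_{s}(\Psi,\Phi)|}{\|\Phi\|_{s}}\geq c\,\|\Psi\|_{s}
\end{equation}
for all $\Psi\in\VV_{\mu}$ supported in some neighborhood of the point. It is \emph{uniformly regular} if
the same neighborhood and constant serve for all $s\geq1$. Given a chart at $x_{0}$, let $a_{s}^{\flat}$ be
the form computed with the Euclidean metric of the chart. The true metric is continuous and agrees with it
at $x_{0}$. Hence, uniformly in $s$,
\begin{equation}\label{flat}
|a_{s}(\Psi,\Phi)-a_{s}^{\flat}(\Psi,\Phi)|\leq o(1)\|\Psi\|_{s}\|\Phi\|_{s}
\quad\text{as the support of $\Psi$ shrinks to $x_{0}$.}
\end{equation}

\begin{lemma}\label{Localization}
If all points are regular, $\mB_{\mu,1}$ is Fredholm of index $0$. If all points are uniformly regular, then
for large $s$ the operator $\mB_{\mu,s}$ is invertible, and \eqref{infsup} holds on all of $\VV_{\mu}$ with
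$c$ independent of $s$.
\end{lemma}

\begin{proof}
Cover $\Sigma$ by finitely many neighborhoods in which \eqref{infsup} holds. Add the complement of $\Sigma$,
where it holds with $\Phi=\overline{\Psi}$. Let $(\zeta_{i})$ be a subordinate smooth partition of unity
with compactly supported gradients. For each $\zeta=\zeta_{i}$,
\begin{equation}\label{commutator}
a_{s}(\zeta\Psi,\Phi)=a_{s}(\Psi,\zeta\Phi)+k_{\zeta}(\Psi,\Phi),\qquad
k_{\zeta}(\Psi,\Phi):=\sum_{j}\int\nabla\zeta\cdot(\psi_{j}\nabla\phi_{j}-\phi_{j}\nabla\psi_{j}).
\end{equation}
With the norms dual to $\|\cdot\|_{s}$, it follows that
$\|\Psi\|_{s}\leq C\|a_{s}(\Psi,\cdot)\|+C\sum_{i}\|k_{\zeta_{i}}(\Psi,\cdot)\|$. The forms $k_{\zeta}$ are
compact by Rellich's embedding theorem, so $\mB_{\mu,1}$ has closed range and finite dimensional kernel. As
$a_{s}$ is symmetric, the annihilator of the range is the kernel, and the index is $0$. For the second
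claim, $|k_{\zeta}(\Psi,\Phi)|\leq Cs^{-1}\|\Psi\|_{s}\|\Phi\|_{s}$, so these terms are absorbed for large
$s$. Invertibility again follows by symmetry.
\end{proof}

\begin{lemma}\label{Edge}
Let $\tau\neq0$. Every point outside $\cJ$ is uniformly regular. An edge point of valence $m$ is uniformly
regular if $\tau\notin\cT_{m}$.
\end{lemma}

\begin{proof}
Points outside $\Sigma$ are clear. Near a point of $\Gamma_{j,k}$, put $U=\Psi$ in $\Omega_{j}$ and
$U=R_{j,k}^{-1}\Psi$ in $\Omega_{k}$. This identifies $\VV_{\mu}$ locally with $(\mH^{1})^{n+1}$ and preserves
$a_{s}$, so it suffices to test with $\overline{U}$.

Near an edge point we use Lemma \ref{Wedges}. In the $p$-th wedge put $U=g_{p}^{-1}\Psi$ in $\Omega_{j_{p}}$
and $U=g_{p+1}^{-1}\Psi$ in $\Omega_{j_{p+1}}$. This preserves $a_{s}$, and preserves norms up to constants.
It identifies $\VV_{\mu}$ locally with the $\mH^{1}$ functions on the slit cylinder $0<\theta<2\pi$ such that
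\begin{equation}\label{twisted}
U|_{\theta=0}=M\,U|_{\theta=2\pi}.
\end{equation}
By Lemma \ref{Monodromy} there is an $M$-invariant splitting $\C^{n+1}=F_{0}\oplus F_{1}$ with
$F_{0}=\ker(M-\Id)$, and we can write $M=e^{-2\imath\pi N}$, where $N=0$ on $F_{0}$ and the eigenvalues of
$N$ on $F_{1}$ have real parts in $(0,1)$. Using a Jordan basis with small off-diagonal entries, choose a
Hermitian product $(\cdot,\cdot)$, linear in its first argument, and $\delta>0$ such that
$$
F_{0}\perp F_{1},\qquad
\delta|w|^{2}\leq\operatorname{Re}(Nw,w)\leq(1-\delta)|w|^{2}\quad\forall w\in F_{1}.
$$
We also have $M=(M^{-1})^{T}=e^{2\imath\pi N^{T}}$. So the functions $U,U'$ associated with $\Psi,\Phi$ can
be expanded as
$$
U=\sum_{l\in\mathbb{Z}}e^{\imath(N+l)\theta}u_{l}(r,y),\qquad
U'=\sum_{l\in\mathbb{Z}}e^{-\imath(N^{T}+l)\theta}u_{l}'(r,y),
$$
and Parseval's identity gives
\begin{align*}
a_{s}^{\flat}(\Psi,\Phi)&=2\pi\sum_{l}\int\big(\nabla u_{l}\cdot\nabla u_{l}'+s^{2}u_{l}\cdot u_{l}'
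+r^{-2}(N+l)^{2}u_{l}\cdot u_{l}'\big)\,r\,dr\,dy,\\
\|\Psi\|_{s}^{2}&\simeq\sum_{l}\int\big(|\nabla u_{l}|^{2}+s^{2}|u_{l}|^{2}
+r^{-2}|(N+l)u_{l}|^{2}\big)\,r\,dr\,dy .
\end{align*}
The second formula holds for $\Phi$ with $u_{l}'$ and $N^{T}$.

Let $H_{l}$ be the identity on $F_{0}$ and $(l+\frac12)(N+l)^{-1}$ on $F_{1}$. The matrices $H_{l}^{-1}$ are
uniformly bounded and satisfy $\operatorname{Re}(H_{l}^{-1}w,w)\geq2\delta|w|^{2}$. Hence the $H_{l}$ are
uniformly bounded and uniformly coercive too. Given $\Psi$ supported in $\{r\leq\eps,\ |y|\leq\eps\}$, define
$\Phi$ by
$$
w\cdot u_{l}'=(H_{l}w,u_{l})\qquad\forall w\in\C^{n+1}.
$$
Write $u_{l}=u_{l}^{0}+u_{l}^{1}$ along the splitting. The matrix $H_{l}(N+l)$ equals $l$ on $F_{0}$ and
$l+\frac12$ on $F_{1}$. Therefore $|(N^{T}+l)u_{l}'|\leq C|(N+l)u_{l}|$, and
$$
\operatorname{Re}\,(N+l)^{2}u_{l}\cdot u_{l}'
=l^{2}|u_{l}^{0}|^{2}+(l+\tfrac12)^{2}\operatorname{Re}(H_{l}^{-1}u_{l}^{1},u_{l}^{1})
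\geq c\,|(N+l)u_{l}|^{2}.
$$
So $\Phi\in\VV_{\mu}$ is supported in the same cylinder, $\|\Phi\|_{s}\leq C\|\Psi\|_{s}$, and
$\operatorname{Re}a_{s}^{\flat}(\Psi,\Phi)\geq c\|\Psi\|_{s}^{2}$. The constants depend neither on $s$ nor on
$\eps$, and \eqref{flat} concludes the proof for small $\eps$.
\end{proof}

\begin{lemma}\label{Vertex}
If $\tau\notin\cT$, every vertex is regular.
\end{lemma}

\begin{proof}
A junction point of the link generates a ray of edge points, so its valence belongs to $\mathcal{M}$. By
Lemmas \ref{Localization} and \ref{Edge}, the operator $\mB_{\mu,s}$ on the link is Fredholm of index $0$
for $s=1$. On $\Sph$ a change of $s$ is a compact perturbation, so this holds for all $s$. For
$s\geq\frac12$ the operator is injective by \eqref{link}, hence invertible. Its inverse is bounded for the
norms $\|\cdot\|_{s}$ uniformly in $s\geq\frac12$, by Lemma \ref{Localization} for large $s$ and by
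continuity otherwise.

Work in the chart of the vertex, and write $\Psi(e^{t}\omega)=e^{-t/2}W(t,\omega)$ and
$\Phi(e^{t}\omega)=e^{-t/2}W'(t,\omega)$ with $\omega\in\Sph$. Let $\Psi\in\VV_{\mu}$ be supported in
$\{|x|\leq\eps\}$. By Hardy's inequality along rays, $W$ belongs to
$\mL^{2}(\R;\VV_{\mu}(\Sph))\cap\mH^{1}(\R;\mL^{2}(\Sph)^{n+1})$. For $W,W'$ in this space, the Fourier
transform in $t$ gives
\begin{equation}\label{Mellin}
\int\nabla\Psi\cdot\nabla\Phi
=\int_{\R}\Big(a_{1/2}(W,W')+\int_{\Sph}\partial_{t}W\cdot\partial_{t}W'\Big)dt
=\int_{\R}a_{s(\xi)}\big(\widehat{W}(\xi),\widehat{W}'(-\xi)\big)\,d\xi,
\end{equation}
where $s(\xi):=(\xi^{2}+\frac14)^{1/2}$. Likewise
$\|\nabla\Psi\|_{\mL^{2}}^{2}=\int\|\widehat{W}(\xi)\|_{s(\xi)}^{2}d\xi$. Define
$\widehat{W}'(-\xi)\in\VV_{\mu}(\Sph)$ by
$$
a_{s(\xi)}\big(\,\cdot\,,\widehat{W}'(-\xi)\big)=a_{s(\xi)}\big(\,\cdot\,,\overline{\widehat{W}(\xi)}\big)
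\quad\text{on }\VV_{\mu}(\Sph).
$$
Then $\int\nabla\Psi\cdot\nabla\Phi=\|\nabla\Psi\|_{\mL^{2}}^{2}$ and
$\|\nabla\Phi\|_{\mL^{2}}+\|\Phi/|x|\|_{\mL^{2}}\leq C\|\nabla\Psi\|_{\mL^{2}}$. Multiply $\Phi$ by
$\zeta(x/\eps)$, where $\zeta$ is a fixed cut-off equal to $1$ on the unit ball. Both relations persist, with
$C$ independent of $\eps$, and now $\Phi\in\VV_{\mu}$. The $\mL^{2}$ norms of $\Psi$ and $\Phi$ are
$O(\eps)\|\nabla\Psi\|_{\mL^{2}}$. Together with \eqref{flat}, this gives \eqref{infsup} for small $\eps$.
\end{proof}

\begin{proposition}\label{Singular}
If $\tau\in\cT$, then $\mB_{\mu,1}$ is not Fredholm.
\end{proposition}

\begin{proof}
By Proposition \ref{Volume} and compactness of $\mA-\mA_{1}$, the operator $\mB_{\mu,1}$ is Fredholm if and
only if $\mA-\mu\Pi$ is. By Lemma \ref{Reduction} this depends on $\tau$ only, and it fails on a closed set
of values of $\tau$. So it suffices to treat the three cases below. In each of them we construct
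$\Psi_{\nu}\in\VV_{\mu}$ such that $\Psi_{\nu}/\|\Psi_{\nu}\|_{1}\rightharpoonup0$ and
$\|\mB_{\mu,1}\Psi_{\nu}\|=o(\|\Psi_{\nu}\|_{1})$. A Fredholm operator admits no such sequence. Fix a
non-zero $\eta\in C^{\infty}_{c}(-3,-2)$.

\medskip\noindent\emph{Case $\tau=0$.}
Here $\mu^{2}=-1$. Take a cut-off $\zeta$ with small support, equal to $1$ near a point of some
$\Gamma_{j,k}$. Let $w_{\nu}\in\mH^{1}(\Omega_{j})$ solve $\Delta w_{\nu}=w_{\nu}$, with traces that are
orthonormal in $\mH^{1/2}(\Gamma_{j})$ and supported in $\{\zeta=1\}$. Let $\Psi_{\nu}$ have the components
$\psi_{j}=\zeta w_{\nu}$ and $\psi_{k}=\mu\zeta w_{\nu}$ in $\Omega_{j}$, and vanish otherwise. It satisfies
\eqref{local}, its norm is bounded below, and it tends weakly to $0$. For $\Phi\in\VV_{\mu}$, \eqref{local}
implies that $\varphi:=(\phi_{j}+\mu\phi_{k})|_{\Omega_{j}}$ vanishes on $\Gamma_{j,k}$, so
$\zeta\varphi\in\mH^{1}_{0}(\Omega_{j})$. By \eqref{commutator},
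$a_{1}(\Psi_{\nu},\Phi)=\int_{\Omega_{j}}\nabla\zeta\cdot(w_{\nu}\nabla\varphi-\varphi\nabla w_{\nu})$. This
form is compact, hence $\mB_{\mu,1}\Psi_{\nu}\to0$.

\medskip\noindent\emph{Case $\tau=f_{m}(z)$ with $m\in\mathcal{M}$ and $z^{m}=e^{-2\pi\xi}$, $\xi>0$.}
Work at an edge point of valence $m$. By Lemma \ref{Monodromy} there is $v\neq0$ with $Mv=e^{-2\pi\xi}v$.
With $t=\log r$, define $\Psi_{\nu}$ through
$$
U_{\nu}:=e^{\xi(\theta+\imath t)}\,\eta(t/\nu)\;e^{\nu/2}\eta(e^{\nu}y)\;v,
$$
where the factor $e^{\nu/2}\eta(e^{\nu}y)$ is omitted if $d=2$. This function satisfies \eqref{twisted}, its
support shrinks to the edge point, and $\|\Psi_{\nu}\|_{1}\simeq\nu^{1/2}$. Since $r\leq e^{-2\nu}$ on the
support, $U_{\nu}$ and $\partial_{y}U_{\nu}$ tend to $0$ in $\mL^{2}(r\,dr\,d\theta\,dy)$. The rest of
$a_{1}^{\flat}(\Psi_{\nu},\Phi)$ is
$$
\int(\partial_{t}U_{\nu}\cdot\partial_{t}U'+\partial_{\theta}U_{\nu}\cdot\partial_{\theta}U')\,dt\,d\theta\,dy
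=-\int(\partial_{t}^{2}+\partial_{\theta}^{2})U_{\nu}\cdot U'\,dt\,d\theta\,dy .
$$
The boundary terms at $\theta=0,2\pi$ cancel because $M$ preserves the dot product. We have
$(\partial_{t}^{2}+\partial_{\theta}^{2})U_{\nu}=h_{\nu}v$ with $h_{\nu}=O(\nu^{-1/2})$ in
$\mL^{2}(dt\,d\theta\,dy)$. The function $\varphi:=v\cdot U'$ satisfies
$\varphi|_{\theta=0}=e^{2\pi\xi}\varphi|_{\theta=2\pi}$ with $e^{2\pi\xi}\neq1$, so
$\int|\varphi|^{2}d\theta\leq C\int|\partial_{\theta}\varphi|^{2}d\theta$. The displayed integral is
therefore $O(\nu^{-1/2})\|\Phi\|_{1}$, and \eqref{flat} concludes.

\medskip\noindent\emph{Case $\tau\in\cV(x_{0})$.}
Take $\mu,s,W$ as in \eqref{link}, and $\xi\in\R$ with $s=s(\xi)$. In the chart of the vertex put
$\Psi_{\nu}(e^{t}\omega):=e^{-t/2}e^{\imath\xi t}\eta(t/\nu)W(\omega)$. The supports shrink to $x_{0}$ and
$\|\Psi_{\nu}\|_{1}\simeq\nu^{1/2}$. We may multiply $\Phi$ by a fixed cut-off equal to $1$ near $x_{0}$.
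Integrate by parts in $t$ in \eqref{Mellin} and use \eqref{link}. Only the terms with a derivative of
$\eta(t/\nu)$ remain, so $\int\nabla\Psi_{\nu}\cdot\nabla\Phi=O(\nu^{-1/2})\|W'\|_{\mL^{2}}$. This is
$O(\nu^{-1/2})\|\Phi\|_{1}$ by Hardy's inequality. Since $\Psi_{\nu}\to0$ in $\mL^{2}$, \eqref{flat} again
concludes.
\end{proof}

We can now state the main result.

\begin{theorem}\label{Main}
Consider any Lipschitz partition of $\R^{2}$, or a Lipschitz partition of $\R^{3}$ satisfying \eqref{H}.
For all wave numbers $\kappa_{j}>0$ and all $\alpha\in\C\setminus\{0\}$,
$$
\Sess(\mA-\alpha\Pi)=\big\{\pm\sqrt{1+\alpha^{2}-2\alpha\tau}\ :\ \tau\in\cT\big\},
$$
with $\cT$ given by \eqref{Tm} and \eqref{T}. For all other $\lambda$, the operator
$\mA-\alpha\Pi-\lambda\Id$ has index $0$. The essential spectrum of $\mL_{\alpha}$ is the translate of this
set by $\alpha-1$.
\end{theorem}

\begin{proof}
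Write $\lambda^{2}=1+\alpha^{2}-2\alpha\tau$. By Lemma \ref{Reduction}, $\mA-\alpha\Pi-\lambda\Id$ is
equivalent to $\mA-\mu\Pi$. The latter is a compact perturbation of $\mA_{1}-\mu\Pi$, which is equivalent to
$\mB_{\mu,1}$. If $\tau\notin\cT$, this operator is Fredholm of index $0$ by Lemmas
\ref{Localization}--\ref{Vertex}. If $\tau\in\cT$, it is not Fredholm by Proposition \ref{Singular}.
\end{proof}

\begin{corollary}\label{NoVertex}
Assume that there is no vertex, which is always the case for $d=2$. Then the essential spectrum is the set
described by \eqref{intro}, and depends only on $\alpha$ and $\mathcal{M}$. It equals
$\{\pm\sqrt{1+\alpha^{2}}\}$ if there is no junction, and it is unbounded otherwise.
\end{corollary}

The last experiment of \cite[\S7]{C} has $\alpha=1$ and two triple junctions. In that case the essential
spectrum consists of the segments $\pm[2/\sqrt3,\sqrt2]$ and four unbounded arcs issuing from $\pm\sqrt2$.
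So $\pm\sqrt2$ are indeed accumulation points of the spectrum, but they are not the only ones.

\begin{corollary}\label{Discrete}
Assume that there is no vertex. For almost every $(\kappa_{0},\dots,\kappa_{n})\in(0,\infty)^{n+1}$ and all
$\alpha\neq0$, the rest of the spectrum of $\mA-\alpha\Pi$ consists of isolated eigenvalues of finite
multiplicity. If all junctions are triple, or all are quadruple, this holds for all wave numbers.
\end{corollary}

\begin{proof}
Apply the analytic Fredholm theorem to the pencil $(1-\tau)Z+(1+\tau)\Id$. It suffices to find one point of
invertibility in each component of $\C\setminus\cT$. In the two special cases take $\tau=\pm1$, using
Section \ref{Examples} and Proposition \ref{RealMu}. In general fix a point $\tau$ in each of the countably
many components. Then $\mA-\mu\Pi$ is a holomorphic Fredholm family in the wave numbers. It is invertible
when they all equal $\imath s$ with $s$ large, by Proposition \ref{Volume} and Lemmas \ref{Localization} and
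\ref{Edge}. So it is invertible outside a proper analytic set, which meets $(0,\infty)^{n+1}$ in a null set.
\end{proof}

\section{The contribution of vertices}\label{Vertices}

We now show that Corollary \ref{NoVertex} does not extend to polyhedral partitions. Let $T$ be a closed
triangle in the open unit disc $D$, with $0$ in its interior. Joining $0$ to the corners cuts it into open
triangles $T_{1},T_{2},T_{3}$, and we put $T_{0}:=\R^{2}\setminus T$. For $\eps>0$ consider the tetrahedra
$$
\Omega_{j}:=\{(\eps hx,h):\ x\in T_{j},\ 0<h<1\},\qquad j=1,2,3,
$$
and their common exterior $\Omega_{0}$. These partitions are linear images of one another, and all their
edge points have valence $3$. Let $\cT^{\eps}$ be the corresponding set \eqref{T}. It is closed by Theorem
\ref{Main}.

For any partition with $n=3$, let $e_{\mu}$ be the piecewise constant function whose $j$-th component is
$\mu+1$ in the $j$-th sub-domain and $\mu-1$ elsewhere. It satisfies \eqref{local}, and
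$$
e_{\mu}\cdot e_{\mu}=(\mu+1)^{2}+3(\mu-1)^{2}=4\mu(2\tau-1).
$$
This singles out the value $\tau=\frac12$, which does not belong to $\cT_{3}$. For $\tau\neq0$ and
$W\in\VV_{\mu}$, the scalar function $e_{\mu}\cdot W$ has no jump across interfaces.

\begin{lemma}\label{Half}
For every $\eps>0$ we have $\frac12\notin\cT^{\eps}$.
\end{lemma}

\begin{proof}
Let $\tau=\frac12$ and $s>0$, and let $W\in\VV_{\mu}(\Sph)$ satisfy $a_{s}(W,\cdot)=0$ on the link of any
vertex. We must show that $W=0$. Put $w:=e_{\mu}\cdot W$. Testing with $\overline{w}e_{\mu}$ gives $w=0$.

Near a point of $\Gamma_{j,k}$ we have $W=U$ in $\omega_{j}$ and $W=R_{j,k}U$ in $\omega_{k}$, where $U$ is a
smooth solution of $\Delta U=s^{2}U$. Let $j',k'$ be the two other indices. The relation $w=0$ reads
$(\mu+1)U_{j}=-(\mu-1)(U_{k}+U_{j'}+U_{k'})$. Since $c_{\mu}(\mu-1)/(\mu+1)=1-1/\tau=-1$, formula
\eqref{rotation} gives
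$$
(R_{j,k}U)_{j}-U_{j'}=U_{k'}-U_{k}.
$$
Define $h:=|W_{2}-W_{3}|$ on $\omega_{0}\cup\omega_{1}$ and $h:=|W_{0}-W_{1}|$ on $\omega_{2}\cup\omega_{3}$.
By the identity above, away from the junctions $h$ is locally the modulus of a smooth solution. So
$h\in\mH^{1}(\Sph)$, and Kato's inequality gives $\Delta h\geq s^{2}h$ off the junctions. Testing with the
cut-offs \eqref{cutoff}, we get $s^{2}\int h\chi_{\nu}\leq-\int\nabla h\cdot\nabla\chi_{\nu}\to0$. Hence $h=0$.

The two other pairings of the indices are treated in the same way. Thus in each $\omega_{j}$ the three
components $W_{l}$, $l\neq j$, coincide. Since $e_{\mu}\cdot W=0=e_{\mu}\cdot e_{\mu}$, it follows that
$W=ve_{\mu}$ for a scalar $v$. Then $v\in\mH^{1}(\Sph)$ solves $\Delta v=s^{2}v$ off the junctions, and the
same argument applied to $|v|$ gives $v=0$.
\end{proof}

\begin{lemma}\label{Near}
We have $\dist(\frac12,\cT^{\eps})\to0$ as $\eps\to0$.
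\end{lemma}

\begin{proof}
We solve \eqref{link} with $s=\frac12$ at the apex of the tetrahedra.

\medskip\noindent\emph{Step 1: reduction to the disc.}
The map $x\mapsto(\eps x,1)/|(\eps x,1)|$ sends $D$ onto a spherical cap and $T_{j}$ onto $\omega_{j}$ for
$j\geq1$. Let $\VV_{\mu}(D)$ be the space of restrictions to $D$ of the space $\VV_{\mu}$ of the planar
partition $(T_{j})$. Transfer its elements to the cap and extend them to $\Sph$ by solving $\Delta W=W/4$
outside the cap. Let $b_{\eps}(W,W')$ be the value of $a_{1/2}$ on these extensions. Any non-zero null vector
of $b_{\eps}$ extends to a solution of \eqref{link}. We claim that $b_{\eps}$ converges in norm, on piecewise
$\mH^{1}$ functions, to
$$
b_{0}(W,W'):=\int_{D}\nabla W\cdot\nabla W'+2\pi\sum_{l\in\mathbb{Z}}|l|\,\widehat{W}(l)\cdot\widehat{W}'(-l),
$$
where hats now denote Fourier coefficients on $\partial D$.

The metric of the cap is $\eps^{2}(\Id+O(\eps^{2}))$, which accounts for the first term. By rotational
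symmetry the exterior of the cap contributes $2\pi\sum_{l}\delta_{l}\widehat{W}(l)\cdot\widehat{W}'(-l)$. By
stereographic projection, $2\pi\delta_{l}$ is the minimum of
$$
\int_{|x|>1}|\nabla v|^{2}+\beta^{2}(1+\beta^{2}|x|^{2})^{-2}|v|^{2},\qquad
\beta:=\tan(\tfrac12\arctan\eps),
$$
over the extensions $v$ of $e^{\imath l\theta}$. For $l\neq0$ the harmonic extension
$r^{-|l|}e^{\imath l\theta}$ gives $|l|\leq\delta_{l}\leq|l|+C\beta^{2}|\log\beta|$. For $l=0$ the function
$\max(0,1+2\log r/\log\beta)$ gives $0\leq\delta_{0}\leq C/|\log\beta|$. This proves the claim.

\medskip\noindent\emph{Step 2: a rank one modification.}
Let $\mathfrak{m}$ denote the mean over $\partial D$. For $\eps\geq0$ and $\mu$ near the arc
$\{e^{\imath\vartheta}:0\leq\vartheta\leq\pi/3\}$, on which $\tau\in[\frac12,1]$, put
$$
\tilde b_{\eps}(W,W'):=b_{\eps}(W,W')+(\mu+1)^{-1}\,\mathfrak{m}(e_{\mu}\cdot W)\,\mathfrak{m}(W'_{0}).
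$$
With $w:=e_{\mu}\cdot W$ we have
$\tilde b_{\eps}(W,\overline{w}e_{\mu})=b_{\eps}(w,\overline{w})+|\mathfrak{m}(w)|^{2}$, where $b_{\eps}$ also
denotes the scalar form. This vanishes only if $w=0$. Hence, on $\VV_{\mu}(D)$,
\begin{equation}\label{null}
\tilde b_{\eps}(W,\cdot)=0\quad\iff\quad b_{\eps}(W,\cdot)=0\ \text{ and }\ e_{\mu}\cdot W=0 .
\end{equation}
For $\mu=\mu_{0}:=e^{\imath\pi/3}$, the function $e_{\mu}$ is therefore a null vector of $\tilde b_{0}$. For
$\mu=1$ there is no non-zero null vector. Indeed, testing with $\overline{W}$ shows that $W_{j}$ equals a
constant $x_{j}$ inside $T_{j}$ and a constant $y_{j}$ outside. By \eqref{rotation}, $y_{j}=-y_{k}$ for all
$j\neq k$, so all $y_{j}$ vanish. Then $e_{1}\cdot W=0$ gives $x_{j}=0$.

\medskip\noindent\emph{Step 3: perturbation.}
With the lifting $E$ of Proposition \ref{Volume}, the map $W\mapsto W+(\mu-1)E(2\{W\})$ keeps jumps and
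multiplies mean values by $\mu$. It is an isomorphism from $\VV_{1}(D)$ onto $\VV_{\mu}(D)$. Through it,
$\tilde b_{\eps}$ defines operators $F_{\eps}(\mu):\VV_{1}(D)\to\VV_{1}(D)'$ that are holomorphic in $\mu$, and
$F_{\eps}\to F_{0}$ uniformly near the arc.

Near the arc we have $\tau\notin\cT_{3}$. Lemma \ref{Edge} and the proof of Lemma \ref{Localization}, with a
partition of unity that is constant near $\partial D$, apply to the symmetric form $b_{0}+\int_{D}W\cdot W'$.
This form differs from $\tilde b_{0}$ by a compact one, so $F_{0}(\mu)$ is Fredholm of index $0$. It is
invertible at $\mu=1$, hence on the boundary of every sufficiently small disc centered at $\mu_{0}$.

Fix such a disc. Suppose that $F_{\eps}$ were invertible on all of it along a sequence $\eps\to0$. The
maximum principle would then bound $F_{\eps}(\mu_{0})^{-1}$, and $F_{0}(\mu_{0})$ would be invertible, contrary
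to Step 2. So for every small $\eps$, the operator $F_{\eps}(\mu)$ fails to be invertible at some $\mu$ in the
disc. It is Fredholm of index $0$ there, so it has a non-trivial kernel. By \eqref{null} and Step 1, the
corresponding $\tau$ belongs to $\cT^{\eps}$. The disc can be taken arbitrarily small, which proves the lemma.
\end{proof}

The distance from $\frac12$ to the closed set $\cT^{\eps}$ is thus positive and tends to $0$. With Theorem
\ref{Main} this proves our last result.

\begin{theorem}\label{Shape}
Fix $\alpha\neq0$. For small $\eps$, the essential spectrum of $\mA-\alpha\Pi$ on the partition above is
strictly larger than the set produced by its edges, and it takes infinitely many different values as $\eps$
varies. In particular, the essential spectrum of a polyhedral partition is not determined by its
combinatorial type.
\end{theorem}

\begin{remark}
We do not have a closed formula for the sets $\cV(x_{0})$, and Theorem \ref{Shape} shows that any such
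formula must involve the shape of the link. Partitions of $\R^{3}$ that violate \eqref{H} are not covered
here. We also do not know whether exceptional wave numbers actually occur in Corollary \ref{Discrete}.
\end{remark}

\end{document}
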